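\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propo}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\UH}{\mathbb{H}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lk}{lk}

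\begin{document}

\title{The linking invariant and the growth of Zariski tuples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We refine the linking invariant of Guerville-Ball\'e and Meilhan to a homomorphism. For smooth contact curves to an arbitrary plane curve, we show that it is a complete deformation invariant, and that it takes every possible value above a sharp degree threshold. As an application, we obtain Zariski tuples of $2^{d^2/18-O(d\log d)}$ curves of degree $d$, with abelian fundamental group. We then prove that there are at most $e^{10d^2}$ equisingular deformation classes in degree $d$. The largest Zariski tuple of degree $d$ thus has size $\exp(\Theta(d^2))$. This order is also reached by curves with two components and, for deformation classes, by irreducible curves.
\end{abstract}

\maketitle

\section*{Introduction}

Zariski's sextics with six cusps~\cite{Za} show that plane curves with the same combinatorics can be embedded differently in $\PP^2=\CC\PP^2$. Extending the terminology of Artal~\cite{Ar}, a set of curves with the same combinatorics and pairwise distinct embedded topologies is called a \emph{Zariski tuple}. How large can such a set be in degree $d$? Artal and Tokunaga~\cite{AT} found tuples of size linear in $d$, and L\"onne and Penegini~\cite{LP} obtained larger, subexponential, ones from branch curves. Degtyarev~\cite{De} constructed exponentially many curves, roughly $4^d$, with the same combinatorics and in distinct deformation classes, and left open whether their topologies differ. The asymptotics of the number of deformation classes is raised as a problem in Libgober's survey~\cite{Li}. We know of no earlier construction going beyond $\exp(O(d))$.

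Guerville-Ball\'e and Meilhan~\cite{GM} attached a \emph{linking invariant} to a reducible curve $\C\cup\D$. They proved that it is a topological invariant, and used it to distinguish two Zariski pairs, each made of a smooth curve and three tangent lines. Here we determine how many curves this construction can distinguish, and show that no invariant does better, up to a constant in the exponent. Let $Z(d)$ be the largest size of a Zariski tuple of degree $d$, and let $N(d)$ be the total number of equisingular deformation classes of curves of degree $d$. Our main result is
\[
2^{\,d^2/18-O(d\log d)}\ \le\ Z(d)\ \le\ N(d)\ \le\ e^{10d^2}.
\]

The lower bound is obtained as follows. The invariant of~\cite{GM} is a coset, which comes from a homomorphism $\lambda$ defined on cycles of $\C$. We keep the whole of $\lambda$. If $\D$ is smooth and has contact of order $m$ wherever it meets $\C$, then $\lambda$ lies in $\HH^1(\C;\ZZ/m)$. We show that it determines $\D$ up to deformation, and that all classes occur once $\deg\D\ge m(\deg\C-2)$ and $\deg\D\ge\deg\C$ (Theorem~\ref{thm:range}). The group $\HH^1(\C;\ZZ/m)$ can have rank quadratic in the degree, so it remains to choose curves $\C$ on whose homology the ambient homeomorphisms act through a small group.

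We give three applications. The first is a complete classification when $\C$ consists of $n$ lines in general position (Theorem~\ref{thm:lines}). It contains both examples of~\cite{GM} and gives the lower bound above. The second yields Zariski tuples of size $\exp(cd^2)$ with only two irreducible components, on which the invariants of~\cite{GM} take just two values (Theorem~\ref{thm:two}). The third yields $\exp(cd^2)$ deformation classes of irreducible curves with the same singularities, which is Degtyarev's setting (Theorem~\ref{thm:irr}). The upper bound, valid for arbitrary singularities, is Theorem~\ref{thm:upper}.

Several ingredients come from earlier work. Linking was related to cyclic covers in~\cite{GS}. Torsion line bundles on a smooth component were used by Shimada~\cite{Shim} and by Artal, Bannai, Shirane and Tokunaga~\cite{ABST}. The classification for three lines, with arbitrary contact orders, is due to Shirane~\cite{Sh}. Two-graphs were brought to the subject by Bannai and Yamamoto-Ohno~\cite{BY}, for the bitangents of a quartic. Finally, our estimate is a complex counterpart of the theorem of Orevkov and Kharlamov~\cite{OK} that smooth real curves of degree $d$ have $\exp(\Theta(d^2))$ isotopy types.

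\medskip
\noindent\textbf{Convention.} Curves are reduced. Homology has integral coefficients. We identify $\ZZ/m$ with the group $\boldsymbol\mu_m$ of $m$th roots of unity by $1\mapsto e^{2\pi i/m}$.

\section{The linking homomorphism}

\subsection{Preliminaries}\label{sec:preli}

The \emph{combinatorics} of a curve records the degrees of its irreducible components, the topological types of its singular points, and the component containing each local branch~\cite[\S1.1]{GM}. A \emph{homeomorphism} between two curves is always a homeomorphism of $\PP^2$ sending one to the other. It preserves the degrees of the components.

Let $\Sigma_{\mu,r}$ be the set of curves of degree $d$ having exactly $r$ singular points and total Milnor number $\mu$. By semicontinuity of the Milnor number, it is locally closed in the space of curves, and along a path in $\Sigma_{\mu,r}$ the singular points move continuously with constant Milnor numbers. Such a path is an equisingular deformation, and is induced by an ambient isotopy (see~\cite{LR,GLS}). The \emph{deformation classes} are the connected components of the sets $\Sigma_{\mu,r}$. In particular $Z(d)\le N(d)$.

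\subsection{The invariant}

Let $\C$ and $\D$ be curves without common component. Let $\C^\circ$ be obtained from $\C\setminus\D$ by filling in each puncture with its own point. The map $\HH_1(\C\setminus\D)\to\HH_1(\C^\circ)$ is onto, and its kernel is generated by the small loops around the punctures. The image of this kernel in $\HH_1(\PP^2\setminus\D)$ is the indeterminacy subgroup $\J_\C$ of~\cite{GM}.

\begin{de}
The \emph{linking homomorphism} is the map
\[
\lambda_{\C,\D}:\HH_1(\C^\circ)\longrightarrow\HH_1(\PP^2\setminus\D)/\J_\C
\]
induced by the inclusion of $\C\setminus\D$ in $\PP^2\setminus\D$.
\end{de}

\begin{propo}\label{prop:inv}
If a homeomorphism $\phi$ of $\PP^2$ sends $\C$ to $\C'$ and $\D$ to $\D'$, then $\lambda_{\C',\D'}\circ\phi_*=\phi_*\circ\lambda_{\C,\D}$.
\end{propo}

\begin{proof}
The homeomorphism $\C\setminus\D\to\C'\setminus\D'$ permutes the ends, so it extends to $\C^\circ\to\C'^\circ$. Hence $\phi_*(\J_\C)=\J_{\C'}$, and the formula holds because $\phi$ commutes with the inclusions.
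\end{proof}

\begin{rmk}\label{rem:GM}
The invariant $\lk_\gamma(\C,\D)$ of~\cite{GM} is the value of $\lambda_{\C,\D}$ on a lift of $\gamma$, modulo its values on the cycles carried by single components of $\C$. The global linking of~\cite{GM} is the image of $\lambda_{\C,\D}$. When $\C$ is a union of lines, knowing all the $\lk_\gamma$ is the same as knowing $\lambda_{\C,\D}$. When $\C$ is irreducible, both invariants of~\cite{GM} reduce to the image.
\end{rmk}

\subsection{Contact curves}

\begin{de}
Let $m\ge2$ and $k\ge1$. We denote by $\M(\C,m,k)$ the space of smooth curves $\D$ of degree $mk$ which avoid $\Sing(\C)$ and meet $\C$ with multiplicity exactly $m$ at every common point.
\end{de}

All the curves $\C\cup\D$ with $\D\in\M(\C,m,k)$ have the same combinatorics. For such a $\D$ we have $\C^\circ=\C$. The group $\HH_1(\PP^2\setminus\D)=\ZZ/mk$ is generated by a meridian, and each small loop is homologous to $m$ meridians. So the linking homomorphism is a class
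\[
\lambda_\D\in\Hom(\HH_1(\C),\ZZ/m)=\HH^1(\C;\ZZ/m).
\]
A homeomorphism sends a meridian to a meridian or to its inverse. Proposition~\ref{prop:inv} therefore reads
\begin{equation}\label{eq:inv}
\phi^*\lambda_{\D'}=\pm\lambda_\D,
\end{equation}
and the sign is $+$ when $\phi$ comes from a deformation.

\section{Computations}

In this section $\C=\{H=0\}$ is any curve of degree $n\ge3$.

\subsection{Torsion line bundles}

Let $\D=\{F=0\}\in\M(\C,m,k)$. It cuts a divisor $mE$ on $\C$, with $E$ reduced, and $\eta_\D=\OO_\C(E)\otimes\OO_\C(-k)$ lies in the $m$-torsion subgroup $\Pic(\C)[m]$. Since $\HH^0(\C,\OO^*)=\CC^*$, the Kummer sequence gives an isomorphism
\[
\HH^1(\C;\boldsymbol\mu_m)\simeq\Pic(\C)[m],
\]
which sends a $\boldsymbol\mu_m$-cover to the associated line bundle.

\begin{propo}\label{prop:kummer}
This isomorphism sends $\lambda_\D$ to $\eta_\D^{-1}$.
\end{propo}

\begin{proof}
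The space $Y=\{w\in\OO(k)\mid w^m=F\}$ is an unramified $\boldsymbol\mu_m$-cover of $\PP^2\setminus\D$, with monodromy $e^{2\pi i/m}$ along a meridian. So its monodromy along $\C\setminus\D$ is $\lambda_\D$. Let $s$ be a section of $\eta_\D(k)$ with divisor $E$. There is an isomorphism $\theta:\eta_\D^m\to\OO_\C$ with $\theta(s^m)=F|_\C$. The set $\{\psi\in\eta_\D^{-1}\mid\psi^m=\theta\}$ is a $\boldsymbol\mu_m$-cover of $\C$ with associated bundle $\eta_\D^{-1}$, and $\psi\mapsto\psi(s)$ identifies it with $Y$ over $\C\setminus\D$.
\end{proof}

\subsection{Completeness and range}

\begin{thm}\label{thm:range}
Consider the map $\D\mapsto\lambda_\D$ from $\M(\C,m,k)$ to $\HH^1(\C;\ZZ/m)$.
\begin{enumerate}
\item Its nonempty fibres are the connected components of $\M(\C,m,k)$.
\item It is onto if $k\ge n-2$ and $mk\ge n$.
\item It is not onto if $k<n-2$ and $\C$ has a node.
\end{enumerate}
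\end{thm}

\begin{proof}
(1) The map is locally constant by~\eqref{eq:inv}. Fix $\eta\in\Pic(\C)[m]$ and an isomorphism $\theta:\eta^m\to\OO_\C$. Every section of $\OO_\C(mk)$ extends to $\PP^2$, so the pairs $(s,F)$ with $\theta(s^m)=F|_\C$ form an affine bundle over $\HH^0(\C,\eta(k))$. The pairs for which $s$ has only simple zeros, away from $\Sing(\C)$, and $F$ is smooth form a Zariski open subset, which is connected. Its image is the set of curves $\D$ with $\eta_\D=\eta$. We conclude by Proposition~\ref{prop:kummer}.

(2) We first show that $\eta(k)$ has no base point. For $P\in\C$ with ideal sheaf $\mm_P$, it is enough to prove that $\HH^1(\mm_P\otimes\eta(k))=0$. As $\omega_\C=\OO_\C(n-3)$, this space is dual to the space of sections of $\mathcal{H}om(\mm_P,\OO_\C)\otimes M$, where $M=\eta^{-1}(n-3-k)$. On each component $C$, the degree of $M$ is at most $-\deg C$.

If $P$ is singular, $\mm_P$ is not invertible, so $\mathcal{H}om(\mm_P,\OO_\C)=\mathcal{E}nd(\mm_P)$ consists of functions regular on the normalization. There is then no nonzero section. If $P$ is smooth, a section of $M(P)$ vanishes on every component, except possibly on a line through $P$ on which $M(P)$ has degree $0$. This line meets another component, so the section vanishes on it too.

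A general section $s$ of $\eta(k)$ thus has simple zeros away from $\Sing(\C)$. Extend $\theta(s^m)$ to a form $F$, and let $A$ be a general form of degree $mk-n$. The curve $F+HA=0$ is smooth away from the zeros of $s$ by Bertini's theorem, and smooth at these zeros because $dH\ne0$ there. It belongs to $\M(\C,m,k)$, with associated bundle $\eta$.

(3) Separate the two branches at a node $P$, and let $\eta$ be obtained by gluing the trivial bundle back with a factor $\zeta=e^{2\pi i/m}$. A section of $\eta\otimes\omega_\C$ is a differential whose residues $r',r''$ on the two branches at $P$ satisfy $r'+\zeta^{\pm1}r''=0$. The residue theorem gives $r'+r''=0$. Hence every section of $\eta(n-3)$ vanishes at $P$. Multiplying by a form of degree $n-3-k$ which is nonzero at $P$, we see that every section of $\eta(k)$ vanishes at $P$. So $\eta$ is not of the form $\eta_\D$.
\end{proof}

\subsection{The fundamental group}

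The next proof follows the method of Nori~\cite{No}.

\begin{propo}\label{prop:ab}
If $\C$ is nodal, $mk>n$ and $\D\in\M(\C,m,k)$, then $\Pi=\pi_1(\PP^2\setminus(\C\cup\D))$ is abelian.
\end{propo}

\begin{proof}
The linear system spanned by $F$ and the forms $HA$ embeds $\PP^2\setminus(\C\cup\D)$ in a projective space. By the Zariski--Lefschetz theorem~\cite[Thm.~1.1]{FL}, the group $\pi_1(\D'\setminus(\C\cup\D))$ surjects onto $\Pi$ for a general member $\D'$, which we may take close to $\D$.

Blow up $m$ times along $\D$ at each point of $\C\cap\D$. The strict transform $\widetilde\D$ is then transverse to the total transform $R$ of $\C$. Choose a tubular neighbourhood $U$ of $\widetilde\D$ which meets $R$ in a union of fibres. The curve $\D'$ is smooth and passes through all the points blown up, so its strict transform lies in $U$ if $\D'$ is close enough to $\D$. Hence $\pi_1(U\setminus(\widetilde\D\cup R))$ surjects onto $\Pi$. This space is the product of $\D\setminus\C$ with a punctured disc, so the meridian $\delta$ of $\D$ is central in $\Pi$.

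The quotient $\Pi/\langle\delta\rangle=\pi_1(\PP^2\setminus\C)$ is abelian by the Deligne--Fulton theorem~\cite{Del}. So conjugate elements of $\Pi$ differ by a central factor, and $\Pi$ is generated by $\delta$ and one meridian for each component of $\C$. Any two components meet at a node away from $\D$, where two of their meridians commute. Therefore all the generators commute.
\end{proof}

\section{Applications}

\subsection{A smooth curve and $n$ tangent lines}

Let $\C=L_1\cup\dots\cup L_n$ consist of lines in general position, and put $P_{ij}=L_i\cap L_j$. Then $\HH_1(\C)$ is the first homology group of the complete graph $K_n$, of rank $\binom{n-1}{2}$. For $\D=\{F=0\}\in\M(\C,m,k)$, write $F|_{L_i}=f_i^m$ and set
\[
\eps_{ij}=f_i(P_{ij})/f_j(P_{ij})\in\boldsymbol\mu_m.
\]
Each $f_i$ is a section of the cover $Y$ over $L_i\setminus\D$. So the cochain $\eps$ represents $\lambda_\D$: on a suitably oriented triangle $L_iL_jL_l$, the value of $\lambda_\D$ is $\eps_{ij}\eps_{jl}\eps_{li}$.

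\begin{thm}\label{thm:lines}
Let $n\ge3$, $k\ge n-2$ and $mk\ge n$. Consider all curves $\C\cup\D$, where $\C$ is a union of $n$ lines in general position and $\D\in\M(\C,m,k)$. The linking invariant induces bijections
\begin{align*}
\{\text{deformation classes}\}&\longleftrightarrow\HH^1(K_n;\ZZ/m)/\mathfrak S_n,\\
\{\text{embedded topologies}\}&\longleftrightarrow\HH^1(K_n;\ZZ/m)/(\mathfrak S_n\times\{\pm1\}).
\end{align*}
\end{thm}

\begin{proof}
A homeomorphism between two such curves permutes the lines. As lines are simply connected, this permutation determines its action on $\HH_1(\C)$. So both maps are well defined by~\eqref{eq:inv}. They are onto by Theorem~\ref{thm:range}.

Fix a cochain $\eps$, and let the ordered arrangement vary in the irreducible space of arrangements in general position. The tuples $(f_i)$ with $f_i(P_{ij})=\eps_{ij}f_j(P_{ij})$ are the sections of a bundle $\eta(k)$ with $\eta$ torsion. Since $k\ge n-2$, we have $\HH^1(\eta(k))=0$, so these tuples form a vector bundle over the space of arrangements. The forms $F$ with $F|_{L_i}=f_i^m$ form an affine bundle over its total space. The curves whose invariant is the class of $\eps$ are parametrized by a Zariski open subset of this irreducible variety, and are thus deformation equivalent. This gives the first bijection. The second follows, since complex conjugation replaces $\eps$ with $\eps^{-1}$.
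\end{proof}

The examples of~\cite{GM} are the cases $(n,m,k)=(3,3,1)$ and $(3,2,2)$. For $m=2$ the orbits are the switching classes of graphs on $n$ vertices, also known as two-graphs, and all of them occur.

\begin{cor}\label{cor:lines}
In every large degree $d$ there is a Zariski tuple of at least $2^{d^2/18-O(d\log d)}$ curves, with only nodes and tacnodes, whose complements all have the same abelian fundamental group.
\end{cor}

\begin{proof}
Take $m=2$, let $n$ be the largest integer with $n\equiv d\pmod 2$ and $3n-4\le d$, and put $k=(d-n)/2$. Then $k\ge n-2$ and $n=d/3+O(1)$. There are at least $2^{\binom{n-1}{2}}/n!$ orbits. For $n\ge5$, the fundamental group is $\ZZ^n$ by Proposition~\ref{prop:ab}.
\end{proof}

\subsection{Curves with two components}

Let $p\ge5$ be odd, and let $\Phi$ be the Fermat curve $x^p+y^p+z^p=0$. Let $\C_p$ be its image under $[x:y:z]\mapsto[x^2:y^2:z^2]$. This is the Kummer transform of a conic inscribed in a triangle, see~\cite{AGLM}. Since $p$ is odd, changing the sign of one coordinate of a point of $\Phi$ gives a point of $\Phi$ only if that coordinate is zero. So $\Phi\to\C_p$ is a homeomorphism. The curve $\C_p$ is irreducible of degree $2p$, and $\HH_1(\C_p)$ has rank $(p-1)(p-2)$.

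\begin{lem}\label{lem:rigid}
The homeomorphisms of $(\PP^2,\C_p)$ act on $\HH_1(\C_p)$ through a group of order at most $12p^2$.
\end{lem}

\begin{proof}
Let $T$ be the $(p,p,p)$ triangle group, acting on the hyperbolic plane $\UH$, and let $\pi=[T,T]$. Then $\pi$ acts freely, $\Phi=\UH/\pi$, and $G=T/\pi\simeq(\ZZ/p)^2$ acts on $\Phi$ by diagonal matrices. The map
\[
\Phi\times\Phi\to\PP^2,\qquad([x:y:z],[x':y':z'])\mapsto[xx':yy':zz']
\]
is a finite morphism of degree $2p^2$. It is invariant under the elements $(g,g^{-1})$, $g\in G$, and under the exchange $\sigma$ of the factors, so it is the quotient by the group they generate. Hence $\PP^2=(\UH\times\UH)/\Gamma$, where
\[
\Gamma=\Gamma_0\rtimes\langle\sigma\rangle,\qquad\Gamma_0=\{(\alpha,\beta)\in T\times T\mid\alpha\beta\in\pi\}.
\]
The elements $(g,g^{-1})\sigma$ are conjugate to $\sigma$, since $|G|$ is odd, and their fixed curves are the graphs of the elements of $G$. The fixed points of $(g,g^{-1})\ne1$ lie on these graphs, because $G$ is transitive on the points of $\Phi$ in each coordinate line. So $\UH\times\UH\to\PP^2$ is branched exactly along $\C_p$, with index $2$. As $\UH\times\UH$ is simply connected, $\Gamma$ is the quotient of $\pi_1(\PP^2\setminus\C_p)$ by the squares of the meridians, and the meridians map to the conjugates of $\sigma$.

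A homeomorphism $\phi$ of $(\PP^2,\C_p)$ therefore lifts to the cover of the complement, and then to its completion $\UH\times\UH$ (see~\cite{Fox}). The lift induces an automorphism $\vartheta$ of $\Gamma$, and we can choose it so that $\vartheta(\sigma)=\sigma$. It then preserves the diagonal, which is the universal cover of $\C_p$. The abelianization of $\Gamma$ is cyclic, so $\Gamma_0$ is its only subgroup of index $2$ and is preserved by $\vartheta$. The centralizer of $\sigma$ in $\Gamma_0$ is the diagonal copy of $\pi$. The restriction of $\vartheta$ to it is the action of $\phi$ on $\pi_1(\C_p)$.

Nontrivial elements of $T$ have cyclic centralizers. So the elements of $\Gamma_0$ with nonabelian centralizer are exactly those of $\pi\times1$ and $1\times\pi$, and $\vartheta$ permutes these two subgroups. After composing the lift with $\sigma$ if necessary, it preserves both. It then induces an automorphism of $\Gamma_0/(1\times\pi)=T$ which extends its action on the diagonal copy of $\pi$. Every automorphism of $T$ is induced by a homeomorphism of the orbifold $\UH/T$~\cite{Mac}, a sphere with three cone points, so $\mathrm{Out}(T)$ has order at most $12$. Inner automorphisms act on $\HH_1(\pi)$ through $G$, and the bound follows.
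\end{proof}

\begin{thm}\label{thm:two}
For $k\ge2p-2$, the curves $\C_p\cup\D$ with $\D\in\M(\C_p,m,k)$ have at least $m^{(p-1)(p-2)}/(24p^2)$ distinct embedded topologies.
\end{thm}

\begin{proof}
All classes in $\HH^1(\C_p;\ZZ/m)$ occur, by Theorem~\ref{thm:range}. A homeomorphism between two of these curves preserves $\C_p$, since $\deg\D>2p$. We conclude by~\eqref{eq:inv} and Lemma~\ref{lem:rigid}.
\end{proof}

\begin{cor}\label{cor:two}
In every large degree $d$ there is a Zariski tuple of at least $3^{d^2/64-O(d)}$ curves with two irreducible components.
\end{cor}

\begin{proof}
Take $m=3$ and the largest odd $p$ with $2p\equiv d\pmod3$ and $8p-6\le d$.
\end{proof}

\begin{rmk}
By Remark~\ref{rem:GM}, the linking of $\C_p$ with $\D$ in the sense of~\cite{GM} is here a subgroup of $\ZZ/3$. Passing to the homomorphism raises the number of curves distinguished from two to $\exp(cd^2)$.
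\end{rmk}

\subsection{Irreducible curves}

Linking is not defined for an irreducible curve. We can nevertheless store a line arrangement and its signs $\eps_{ij}$ in the singular points of a curve of torus type. As for Zariski's sextic, a superabundance forces these points to remain in special position.

\begin{thm}\label{thm:irr}
Let $n$ be a positive multiple of $4$. There are irreducible curves $\B_\eps$ of degree $5n$, indexed by the classes $\eps\in\HH^1(K_n;\ZZ/2)$ and all having the same singularities, such that $\B_\eps$ and $\B_{\eps'}$ are not deformation equivalent unless $\eps$ and $\eps'$ lie in the same $\mathfrak S_n$-orbit.
\end{thm}

\begin{proof}
\emph{Step 1: construction.} Put $\nu=5n/2$. Take $n$ lines $L_i=\{\ell_i=0\}$ in general position, and set $H=\prod\ell_i$ and $H_i=H/\ell_i$. Represent $\eps$ by a symmetric matrix of signs with $\eps_{ii}=1$. Choose general forms $g_i$ of degree $n/4+1$ and $G_i$ of degree $n/2+1$, and define
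\[
f_i=g_iH_i,\qquad F=\sum_{i,j}\eps_{ij}f_if_j+H\sum_iG_iH_i .
\]
Then $\deg F=\nu$ and $F|_{L_i}=f_i^2$. At a zero $Q$ of $g_i$ on $L_i$, the curve $F=0$ is smooth and simply tangent to $L_i$. At $P_{ij}$, the quadratic part of $F$ is $(df_i+\eps_{ij}df_j)^2$. The forms $G_i$ and $G_j$ add a general multiple of $\ell_i\ell_j$ to the cubic part, so $F=0$ has an ordinary cusp there, tangent to neither line.

Let $\B_\eps=\{F^2+cH^5=0\}$ with $c$ general. By Bertini's theorem its singular points are the points $Q$ and $P_{ij}$. Each of the $n(n/4+1)$ points $Q$ is of type $A_9$, with tangent line $L_i$. At $P_{ij}$, resolve the cusp of $F$. Near its strict transform there are coordinates $(s,y)$ in which $F=s^6y$ and $H=s^4$ up to units, so that $F^2+cH^5=s^{12}(y^2+s^8\cdot\text{unit})$ up to a unit. Elsewhere on the exceptional divisor, $F^2$ dominates $H^5$. Hence $\B_\eps$ consists at $P_{ij}$ of two ordinary cusps with intersection number $10$. We call these points \emph{quadruple points}.

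If $\B_\eps$ were reducible, the pencil spanned by $F^2$ and $H^5$ would be composite: each member would be a product of $\rho\ge2$ members of another pencil, all passing through $Q$. As $\B_\eps$ has two branches at $Q$, we would have $\rho=2$. Only one component of $H$ passes through $Q$, so $H^5$ would be a square, which is absurd.

\smallskip
\emph{Step 2: the invariant.} Let $\B$ be an irreducible curve of degree $5n$ with these singularities. Call it \emph{adapted} if its quadruple points are the nodes of an arrangement of $n$ lines in general position, and the tangent at each $A_9$ point is one of the lines. The arrangement is unique, because a line through $n-1$ of its nodes belongs to it. It meets $\B$ with multiplicity at least $8$ at each quadruple point and at least $4$ at each $A_9$ point, and
\begin{equation}\label{eq:bez}
8\tbinom n2+4n(n/4+1)=5n^2=n\deg\B .
\end{equation}
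So each line meets $\B$ only at these points, with multiplicity exactly $4$. The equation of $\B$ thus restricts on $L_i$ to $f_i^4$, where $f_i$ has simple zeros. Its leading term at $P_{ij}$ is $\ell^4$ for a linear form $\ell$, so that $df_i=\zeta\,\ell|_{L_i}$ and $df_j=\zeta'\ell|_{L_j}$ with $\zeta,\zeta'\in\boldsymbol\mu_4$. Put $\eps_{ij}(\B)=\zeta/\zeta'$. The class of this cochain in $\HH^1(K_n;\boldsymbol\mu_4)$ depends only on $\B$ and the order of the lines. For $\B_\eps$ it is $\eps$. Note that $\HH^1(K_n;\boldsymbol\mu_2)$ injects in $\HH^1(K_n;\boldsymbol\mu_4)$.

Let $(\B_t)$, $t\in[0,1]$, be an equisingular deformation of $\B_\eps$. The singular points and their tangents move continuously. A limit of adapted curves is adapted: by~\eqref{eq:bez}, no quadruple point can lie on three of the $n$ limit lines, counted with repetition, so these lines are distinct and in general position. By uniqueness, the arrangement depends continuously on the adapted curve, and the class of $\eps(\B_t)$ is locally constant on the set of adapted curves. It now suffices to prove the following claim, for then all the $\B_t$ are adapted, with constant class.

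\smallskip
\emph{Claim. If $\B_{t_0}$ is adapted and its class lies in $\HH^1(K_n;\boldsymbol\mu_2)$, then $\B_t$ is adapted for $t$ near $t_0$.}

\smallskip
\emph{Step 3: a superabundance.} For an irreducible curve $\B$ of degree $d$ and $0<j<d$, set $h_j=h^1(\PP^2,\mathfrak J(\frac jd\B)\otimes\OO(j-3))$, where $\mathfrak J$ denotes the multiplier ideal. The multiplicity of $e^{2\pi ij/d}$ as a root of the Alexander polynomial is $h_j+h_{d-j}$, by~\cite{Es,LV}. We apply this with $j=7d/10=n+\nu$.

At a quadruple point, the seven exceptional curves of the minimal resolution have multiplicities $4,6,12,14,16,18,20$ and discrepancies $1,2,4,5,6,7,8$. So $\mathfrak J(\frac7{10}\B)$ consists of the functions vanishing along them to orders at least $1,2,4,4,5,5,6$. Let $z=0$ be the tangent line and $x$ a second coordinate. From the third curve on, $x$ and $z$ have orders $2$ and $3$. The ideal is therefore $\mm^3+(z^2)$. At an $A_9$ point, the multiplicities are $2i$ and the discrepancies are $i$, for $1\le i\le5$, which gives $\mm^2+(z)$. The same data show that $\mathfrak J(\frac3{10}\B)$ is trivial. Hence $h_{n+\nu}$ is a topological invariant, and is constant along $(\B_t)$.

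Work near $t_0$, in an affine chart containing all singular points. Let $\mathcal P_j$ be the space of polynomials of degree at most $j$. The algebras $A_t=\OO/\mathfrak J(\frac7{10}\B_t)$ form a continuous vector bundle, by the description above. The linear forms on $A_t$ which vanish on $\mathcal P_{n+\nu-3}$ form a space of constant dimension $h_{n+\nu}$, so these spaces form a vector bundle too.

\smallskip
\emph{Step 4: proof of the claim.} Let $H$ define the arrangement of $\B_{t_0}$. Choose the $f_i$ of Step~2 so that all $\eps_{ij}$ are signs, extend them to forms divisible by $H_i$, and put $F=\sum\eps_{ij}f_if_j$. Then $F|_{L_i}=f_i^2$, and the quadratic part of $F$ at $P_{ij}$ is a nonzero multiple of $z^2$. So $F$ and $H$ meet exactly at the singular points, and $(F,H)$ contains $\mathfrak J(\frac7{10}\B_{t_0})$. The sum of residues
\[
\varphi_{t_0}(g)=\sum_P\operatorname{Res}_P\frac{g\,dx\wedge dy}{FH}
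\]
vanishes on $\mathcal P_{n+\nu-3}$, and the form $\varphi_{t_0}(gg')$ is nondegenerate on $\OO/(F,H)$, which has dimension $n\nu$ (Euler--Jacobi theorem and local duality, see~\cite[Ch.~5]{GH}). By Step~3, it extends to a continuous family of linear forms $\varphi_t$ on $A_t$ vanishing on $\mathcal P_{n+\nu-3}$.

Let $I_t$ be the radical of the bilinear form $\varphi_t(gg')$ on $A_t$. At an $A_9$ point, this form has rank at most $2$. At a quadruple point, $A_t$ has dimension $5$, and $\mm^2A_t$ is a plane killed by $\mm$. The kernel of $\varphi_t$ on this plane lies in $I_t$, so the rank is at most $4$. These bounds are attained at $t_0$, hence nearby. So $A_t/I_t$ has dimension $n\nu$, and $I_t$ is zero at the $A_9$ points and contained in $\mm^2A_t$ at the quadruple points.

The images of $\mathcal P_n$ and $\mathcal P_{\nu-3}$ in $A_t/I_t$ are orthogonal, so their dimensions add up to at most $n\nu$. At $t_0$ the kernels consist of the multiples of $H$, and the dimensions are
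\[
\frac{n(n+3)}2\qquad\text{and}\qquad\binom{\nu-1}2-\binom{\nu-n-1}2=n\nu-\frac{n(n+3)}2 .
\]
By lower semicontinuity, both dimensions are constant near $t_0$. There is thus a polynomial $H_t\in\mathcal P_n$ close to $H$ whose class lies in $I_t$. It defines a reduced curve of degree $n$, singular at the $\binom n2$ quadruple points. By the genus formula, this curve consists of $n$ lines in general position. It is tangent to $\B_t$ at the $A_9$ points, so $\B_t$ is adapted.
\end{proof}

\begin{cor}\label{cor:irr}
If $20$ divides $d$, some set of singularities is shared by at least $2^{d^2/50-O(d\log d)}$ deformation classes of irreducible curves of degree $d$.
\end{cor}

\section{Optimality}

We now bound the number of all deformation classes. The idea is to describe each local branch by its own truncated Puiseux series. A weighted B\'ezout count then costs a factor $d^2$ for each singular point and a constant factor for each Puiseux coefficient. The factors $d^2$ are absorbed by the permutations of the singular points.

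\subsection{A B\'ezout inequality}

We use the following standard form of B\'ezout's theorem for overdetermined systems.

\begin{lem}\label{lem:bez}
Let $s_1,\dots,s_q$ be sections of globally generated line bundles, with classes $D_1,\dots,D_q$, on an irreducible projective variety $X$. They have at most $\int_X\prod_j(1+D_j)$ isolated common zeros.
\end{lem}

\begin{proof}
We use induction on $q$, the case $q=0$ being clear. All intersection numbers of the $D_j$ are nonnegative. If $s_1=0$, we discard it. Otherwise we apply the induction hypothesis to the components of its zero divisor, and obtain the bound $\int_XD_1\prod_{j\ge2}(1+D_j)$.
\end{proof}

\subsection{The number of deformation classes}

\begin{thm}\label{thm:upper}
The strata $\Sigma_{\mu,r}$ of curves of degree $d$ have at most $e^{10d^2}$ irreducible components in total. In particular $N(d)\le e^{10d^2}$.
\end{thm}

\begin{proof}
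\emph{Step 1: one curve in each component.} For $0\le c\le d(d+3)/2$, choose a general linear subspace $\Lambda_c$ of dimension $c$ in the projective space of curves. For each irreducible component $W$ of codimension $c$ of a stratum $\Sigma_{\mu,r}$, choose $\B_W\in W\cap\Lambda_c$. This curve lies on no other component, and is an isolated point of $\Sigma_{\mu,r}\cap\Lambda_c$.

Choose affine coordinates $(x,y)$ which are general for these finitely many curves. Their singular points are then affine and have no vertical tangent, and their equations contain $y^d$. Choose also an affine chart of $\Lambda_c$ containing the relevant curves, so that the equation $f$ depends affinely on a parameter $w\in\CC^c$.

Let $P=(u,v)$ be a singular point of $\B_W=\{f=0\}$. Each branch $b$ at $P$ has a parametrization $x=u+t^{m_b}$, $y=v+y_b(t)$, where $m_b$ is its multiplicity. Let $\kappa_b$ be the order of $f_y$ along $b$. Since $f_y(P)=0$, we have $1\le m_b\le\kappa_b$. The \emph{type} $\tau$ of $P$ is the multiset of the pairs $(m_b,\kappa_b)$, and its \emph{weight} is $|\tau|=\sum\kappa_b=(f\cdot f_y)_P$. By B\'ezout's theorem, the weights of all singular points add up to at most $d(d-1)$. Listing the pairs of a type in some order, we find
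\begin{equation}\label{eq:types}
\sum_\tau4^{-|\tau|}\le\sum_{j\ge1}\Big(\sum_{\kappa\ge1}\kappa\,4^{-\kappa}\Big)^j=\sum_{j\ge1}(4/9)^j=\frac45 .
\end{equation}

\emph{Step 2: a system of equations.} Fix $c$ and a list of types $\tau_1,\dots,\tau_r$, in which each type $\tau$ occurs $n_\tau$ times. Let $K\le d(d-1)$ be the total weight. The unknowns are $w\in\CC^c$, points $(u_i,v_i)$ for $1\le i\le r$, and numbers $a_{b,1},\dots,a_{b,\kappa_b}$ for each pair $b$ of each $\tau_i$. Put
\[
\gamma_b(t)=\Big(u_i+t^{m_b},\ v_i+\sum_{j=1}^{\kappa_b}a_{b,j}t^j\Big).
\]
For each $b$ we impose the $3\kappa_b+1$ equations
\begin{equation}\label{eq:sys}
f(\gamma_b(t))\equiv0\pmod{t^{2\kappa_b+1}},\qquad f_y(\gamma_b(t))\equiv0\pmod{t^{\kappa_b}} .
\end{equation}
Let $\B_W$ be a curve with this $c$ and these types, with its singular points $P_1,\dots,P_r$ numbered accordingly. By Taylor's formula, truncating each $y_b$ after the term $t^{\kappa_b}$ gives a solution of~\eqref{eq:sys}, at which $f_y(\gamma_b)$ has order exactly $\kappa_b$.

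We claim that this solution is isolated. Consider a nearby solution, denoted with primes. The curve $f'=0$ is reduced, and $f'_y(\gamma'_b)$ still has order exactly $\kappa_b$. By Hensel's lemma, $\gamma'_b$ agrees modulo $t^{\kappa_b+1}$ with an arc $(u'_i+t^{m_b},v'_i+y'_b(t))$ on $f'=0$, along which $f'_y$ has order $\kappa_b$.

Let $m=\sum m_b$, the sum being over the branches at $P_i$. The series $y_b$ and their conjugates give the $m$ Puiseux roots $\rho_1,\dots,\rho_m$ of $f$ at $P_i$, as series in $x-u_i$. Along $\rho_j$, the function $f_y$ is a unit times $\prod_{l\ne j}(\rho_j-\rho_l)$. So if $\rho_j$ belongs to $b$, then $\ord(\rho_j-\rho_l)\le\kappa_b/m_b$ for all $l\ne j$. Any two roots therefore differ at an exponent retained in both truncations. This is an open condition, so the series $y'_b$ and their conjugates give $m$ distinct Puiseux roots of $f'$ at $P'_i$. Summing the orders of $f'_y$ along them, we get
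\[
(f'\cdot f'_y)_{P'_i}\ge\sum_b\kappa_b=(f\cdot f_y)_{P_i}.
\]
The intersection multiplicity with the vertical line is upper semicontinuous. Teissier's formula~\cite{Te},
\[
\mu(f,P)=(f\cdot f_y)_P-(f\cdot(x-u))_P+1,
\]
thus gives $\mu(f',P'_i)\ge\mu(f,P_i)$ for all $i$. By semicontinuity of the Milnor number, these are equalities and $f'=0$ has no other singular point. So $f'\in\Sigma_{\mu,r}\cap\Lambda_c$, whence $f'=f$ and $P'_i=P_i$. Finally, the $a'_{b,j}$ are the first coefficients of one of the finitely many power series roots of $f(u_i+t^{m_b},v_i+y)$. They are close to the $a_{b,j}$, hence equal to them. This proves the claim.

Renumbering the points of the same type, we see that each such $\B_W$ gives at least $\prod_\tau n_\tau!$ isolated solutions.

\smallskip
\emph{Step 3: counting the solutions.} Substitute $a_{b,j}=\alpha_{b,j}+z_{b,j}^{\,j}$, where the constant $\alpha_{b,j}$ differs from the value of $a_{b,j}$ at every isolated solution. This multiplies the number of isolated solutions by $\prod_b\kappa_b!$. Each equation attached to $b$ now has degree at most $1$ in $w$, at most $d$ in $(u_i,v_i)$, and at most $2\kappa_b$ in the variables $z_{b,j}$. Apply Lemma~\ref{lem:bez} to $\PP^c\times(\PP^2)^r\times\prod_b\PP^{\kappa_b}$, with hyperplane classes $h$, $\xi_i$ and $\omega_b$. The new system has at most as many isolated solutions as the coefficient of $h^c\prod\xi_i^2\prod\omega_b^{\kappa_b}$ in
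\[
\prod_b\,(1+h+d\,\xi_{i(b)}+2\kappa_b\,\omega_b)^{3\kappa_b+1},
\]
where $i(b)$ is the index of the point carrying $b$. Evaluating at $h=1$, $\xi_i=1/d$ and $\omega_b=1/(2\kappa_b)$ shows that this coefficient is at most $4^{4K}d^{2r}\prod_b(2\kappa_b)^{\kappa_b}$. Since $\kappa^\kappa\le e^\kappa\kappa!$, the number of components $W$ with the given $c$ and types is at most
\[
(512e)^K\prod_\tau\frac{d^{2n_\tau}}{n_\tau!}\ \le\ (2048e)^{d(d-1)}\prod_\tau\frac{(4^{-|\tau|}d^2)^{n_\tau}}{n_\tau!}.
\]
We sum over all families $(n_\tau)$ using~\eqref{eq:types}, and over the $\binom{d+2}2\le3^d$ values of $c$. The total is at most
\[
3^d(2048e)^{d(d-1)}e^{4d^2/5}\le(2048\,e^{9/5})^{d^2}\le e^{10d^2}.\qedhere
\]
\end{proof}

Together with Corollaries~\ref{cor:lines}, \ref{cor:two} and~\ref{cor:irr}, this gives the following.

\begin{cor}
Both $Z(d)$ and $N(d)$ are $\exp(\Theta(d^2))$. The same holds for the largest Zariski tuple with abelian fundamental group, and for the largest Zariski tuple of curves with two components. For $d$ divisible by $20$, it also holds for the largest number of deformation classes of irreducible curves with the same singularities.
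\end{cor}

\begin{rmk}
We have not determined the constant in the exponent, nor whether $d^{-2}\log Z(d)$ converges. The curves of Theorem~\ref{thm:irr} are only shown to lie in distinct deformation classes. We do not know whether their embedded topologies differ.
\end{rmk}

\end{document}
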